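\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}{|\mspace{-1mu}|\mspace{-1mu}|}
\newcommand{\tnup}{\tn_{\mathrm{up}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wid}{wd}

\title{Cut discontinuous Galerkin methods for advection-reaction problems
without ghost penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}

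\begin{document}
\maketitle

\begin{abstract}
G\"urkan, Sticko and Massing proved that the upwind cut discontinuous Galerkin
(CutDG) method of degree $p\ge1$, stabilized by two ghost penalties, has error
$O(h^{r-1/2})$ for solutions in $H^r$, $2\le r\le p+1$, uniformly in the cut
configuration. We prove that the estimate in the upwind norm holds with no
stabilization or cell merging at all on every Lipschitz domain with a uniform
exterior ball condition. This includes all $C^{1,1}$ domains and all convex
domains. The dimension, the degree and the Lipschitz velocity field are
arbitrary. On general Lipschitz domains the same rate holds for slightly more
regular solutions. Counterexamples show that this additional regularity cannot
be omitted in general, and that without stabilization neither the unweighted
streamline derivative of the error nor the condition number in any
element-wise basis remains bounded.
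\end{abstract}

\section{Introduction}

In an unfitted finite element method the boundary of the domain cuts through a
background mesh. The resulting cut cells may be arbitrarily small, thin or
disconnected, and the usual inverse and trace inequalities are not uniform on
them. Error analyses therefore normally start by modifying the method, most
often by merging cells or by adding ghost penalties~\cite{Burman}.

For the advection-reaction equation on fitted, shape-regular meshes, the upwind
discontinuous Galerkin (DG) method of degree $p$ converges with order
$p+\frac12$, see \cite{JP,BMS}, and this order cannot be improved in general,
even in $L^2$~\cite{Peterson}. G\"urkan, Sticko and Massing~\cite{GSM} carried
the estimate over to cut meshes. For $p\ge1$ they use two ghost penalties,
$g_c$ and $g_b$, which extend control of the $L^2$ norm and of the streamline
derivative to the whole active mesh. They also show that no penalty is needed
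for $p=0$, and explain at the end of their Section~5 why the standard analysis
cannot do without $g_b$ when $p\ge1$, even in the upwind norm.

Later analyses of cut cell methods for advection also concern modified schemes.
Ghost penalties are used for surface problems in~\cite{UMS} and for
conservation laws in~\cite{FK,FKXZ}, cell merging in~\cite{Liu}, and domain of
dependence stabilization in~\cite{EMNS,BEGM}. The unmodified method is a DG
method on curved polytopic elements, for which a general theory is given
in~\cite{CDG}. That theory rests on inverse estimates whose constants involve
explicit shape parameters of each element, and these parameters degenerate on
arbitrary cuts. We are not aware of a cut-independent bound of optimal order
for the unmodified method with $p\ge1$.

\subsection{Novel contributions and outline of this paper}

Let $u_h$ be the upwind CutDG solution without any ghost penalty. Our main
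result, Theorem~\ref{thm:main}, implies that on every Lipschitz domain
\begin{equation}\label{eq:intro}
 \tn u-u_h\tnup\lesssim h^{r-1/2}\|u\|_{r,\Omega}+h^{r-1}|u^e|_{r,\Sigma_h},
 \qquad 2\le r\le p+1,
\end{equation}
for all cut configurations. Here $u^e$ is an extension of $u$, and $\Sigma_h$
is an $O(h)$ neighborhood of the set of boundary points without a local
exterior ball of a fixed radius. For $C^{1,1}$ domains and for convex domains
this set is empty. We then obtain the rate of~\cite{GSM} under the same
regularity, with both ghost penalties removed. The method is conservative on
each cut cell and keeps the upwind stencil. The theorem also bounds the
streamline derivative, with a weight that reflects the local thickness of the
cut cell.

One would like to remove the penalties from all the results of~\cite{GSM} with
no other change. We prove that this is impossible, in three respects.
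\begin{itemize}
\item The last term in \eqref{eq:intro} cannot be dropped, even on a polyhedron
with a reentrant corner, and its exponent $r-1$ is the best one valid for all
$p$ (Theorem~\ref{thm:corner}).
\item The streamline diffusion norm with the constant weight $h$ admits no
cut-independent error bound, even on a convex domain
(Proposition~\ref{prop:sd}).
\item No choice of element-wise bases gives a cut-independent condition number
(Proposition~\ref{prop:cond}). However, \eqref{eq:intro} remains true if $g_c$
alone is added, and this restores the condition number $O(h^{-1})$.
\end{itemize}

The proof distinguishes three kinds of cells. A cell of thickness at least of
order $h^2$ is comparable to an ellipsoid, and the reaction term absorbs the
variation of the velocity $b$ on it. A thinner cell that is aligned with the
flow is removed from the consistency error by a cutoff function which is steep
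only in a crosswind direction. Every other thin cell is shown to lie along a
single facet of its background element. There we test with
$y\,b_T\cdot\nabla v$, where $y$ is the distance to that facet and $b_T$ is a
constant approximation of $b$. This function has degree $p$, and the factor $y$
adapts it to all length scales of the cell at once.

Testing with a scaled streamline derivative goes back to Johnson and
Pitk\"aranta~\cite{JP}. Multiplying $\PP_{p-1}$ by a barycentric coordinate is
familiar from the projection of Cockburn, Dong and Guzm\'an~\cite{CDGu}, and
faces with $|b\cdot n|\lesssim h$ are treated separately in~\cite{CDGQ}.

Sections~\ref{sec:model} and~\ref{sec:method} introduce the problem and the
method. Section~\ref{sec:geom} contains the geometric part of the argument.
Stability, error estimates and conditioning follow in
Sections~\ref{sec:stab}--\ref{sec:cond}, and Section~\ref{sec:limits} gives the
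lower bounds for the error.

\subsection{Basic notation}

We write $(\cdot,\cdot)_U$ and $\|\cdot\|_U$ for the $L^2(U)$ product and norm,
and $\|\cdot\|_{r,U}$ and $|\cdot|_{r,U}$ for the $H^r(U)$ norm and seminorm.
Gradients of piecewise smooth functions are taken element-wise. For an
ellipsoid $B$, the set $CB$ is its concentric dilate. The constants in
$\lesssim$ and $\sim$ may depend on $d$, $p$, the shape regularity of the mesh,
the diameter and Lipschitz character of $\Omega$, the quantities
$\|b\|_{W^{1,\infty}}$, $\|c\|_{L^\infty}$, $c_0$ and $R$ of
Section~\ref{sec:model}, and the constants in \eqref{eq:gc} if a penalty is
used. They never depend on the mesh size or the cut configuration. We assume
$h\le h_0$, where $h_0\in(0,1]$ depends on the same quantities.

\section{Model problem}\label{sec:model}

Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded Lipschitz domain with boundary
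$\Gamma$ and outer normal $n$. Thus, in a ball of fixed radius around each
boundary point and in suitable orthonormal coordinates $x=(x',x_d)$,
\begin{equation}\label{eq:chart}
 \Omega=\{\rho>0\},\qquad \rho(x)=\Phi(x')-x_d,
\end{equation}
where $\Phi$ has Lipschitz constant at most $L$. Let
$b\in W^{1,\infty}(\Omega)^d$, extended to a Lipschitz field on $\RR^d$, and
$c\in L^\infty(\Omega)$ satisfy $c-\frac12\nabla\cdot b\ge c_0>0$. With
$\Gamma^\pm=\{x\in\Gamma:\pm b\cdot n>0\}$, the problem is
\begin{equation}\label{eq:pde}
 b\cdot\nabla u+cu=f\quad\text{in }\Omega,\qquad u=g\quad\text{on }\Gamma^-.
\end{equation}
We denote by $u^e$ the Stein extension of $u$ to $\RR^d$, which is bounded on
all Sobolev spaces~\cite{Stein}.

\begin{definition}
Fix $R>0$. A point $x\in\Gamma$ has a \emph{local exterior ball} if it lies on
the boundary of an open ball of radius $R$ that is disjoint from $\Omega$ in
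some neighborhood of $x$. The set of all other points of $\Gamma$ is denoted by
$\Sigma$.
\end{definition}

For suitable $R$, the set $\Sigma$ is empty if $\Omega$ is convex, or of class
$C^{1,1}$, or a finite intersection of such domains. If $\Gamma$ is piecewise
$C^{1,1}$, then $\Sigma$ is contained in its edges and corners.

\section{Cut discontinuous Galerkin methods}\label{sec:method}

The background mesh is a conforming, shape-regular simplicial mesh of a
polytope containing $\overline\Omega$ in its interior. It need not be
quasi-uniform. An element $T$ is closed, has diameter $h_T\le h$, and the union
of the elements touching it is $\omega(T)$. The active mesh $\mcT_h$ consists
of the elements that meet $\Omega$, and $\mcF_h$ is the set of its interior
facets. The \emph{cell} of $T\in\mcT_h$ is
$K=K_T=\operatorname{int}T\cap\Omega$. Let $V_h$ be the space of discontinuous
piecewise polynomials of degree $p\ge1$ on $\mcT_h$. With the usual jumps
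$[\cdot]$ and averages $\{\cdot\}$, set
\begin{align}
 a_h(v,w)&=(b\cdot\nabla v+cv,w)_\Omega-(b\cdot n\,v,w)_{\Gamma^-}\notag\\
 &\quad-(b\cdot n[v],\{w\})_{\mcF_h\cap\Omega}
 +\tfrac12(|b\cdot n|[v],[w])_{\mcF_h\cap\Omega}.\label{eq:ah}
\end{align}
Traces on $\Gamma$ are taken from inside $\Omega$, and all integrals are exact.
The discrete solution $u_h\in V_h$ is defined by
\begin{equation}\label{eq:method}
 A_h(u_h,w):=a_h(u_h,w)+\gamma g_c(u_h,w)
 =(f,w)_\Omega-(b\cdot n\,g,w)_{\Gamma^-}\qquad\forall w\in V_h .
\end{equation}
Our main interest is the unstabilized method, $\gamma=0$. We allow any
$\gamma\in[0,1]$, and all upper bounds are uniform in $\gamma$. If $\gamma>0$,
then $g_c$ is a reaction ghost penalty as in~\cite{GSM}, that is, a symmetric
positive semidefinite form with
\begin{equation}\label{eq:gc}
 \|v\|_\Omega^2+|v|_{g_c}^2\sim\|v\|_{\mcT_h}^2\quad(v\in V_h),\qquad
 |\pi_hu^e|_{g_c}\lesssim h^r\|u\|_{r,\Omega}\quad(2\le r\le p+1),
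\end{equation}
where $\pi_h$ is the $L^2(\mcT_h)$ projection. The advection ghost penalty
$g_b$ is never used.

The Gauss--Green formula on $\Omega$, applied to the piecewise $W^{1,1}$ field
$bvw$, gives the familiar second expression
\begin{align}
 a_h(v,w)&=((c-\nabla\cdot b)v,w)_\Omega-(v,b\cdot\nabla w)_\Omega
 +(b\cdot n\,v,w)_{\Gamma^+}\notag\\
 &\quad+(b\cdot n\{v\},[w])_{\mcF_h\cap\Omega}
 +\tfrac12(|b\cdot n|[v],[w])_{\mcF_h\cap\Omega}.\label{eq:dual}
\end{align}
Averaging \eqref{eq:ah} and \eqref{eq:dual} yields
\begin{equation}\label{eq:coer}
 a_h(v,v)\gtrsim\tn v\tnup^2:=\|v\|_\Omega^2+\||b\cdot n|^{1/2}v\|_\Gamma^2
 +\||b\cdot n|^{1/2}[v]\|_{\mcF_h\cap\Omega}^2 .
\end{equation}
Every cell is open and nonempty, so \eqref{eq:method} has a unique solution.

\section{Cut cell geometry and weighted inequalities}\label{sec:geom}

\subsection{Useful inequalities}

Put $\|\eta\|_{*,T}^2=h_T^{-1}\|\eta\|_T^2+h_T\|\nabla\eta\|_T^2$ and
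$\|\eta\|_*^2=\sum_{T\in\mcT_h}\|\eta\|_{*,T}^2$. Scaling, extension from $T$
and the one-dimensional Sobolev inequality give, for each unit vector $e$,
\begin{equation}\label{eq:lines}
 \int_{e^\perp}\ \sup_{T\cap(\xi+\RR e)}|\eta|^2\,d\xi\lesssim\|\eta\|_{*,T}^2 ,
 \qquad\eta\in H^1(T).
\end{equation}
The set $\partial K\subset\partial T\cup(\Gamma\cap T)$ lies in $d+2$ uniformly
Lipschitz graphs. Hence, for any slab $S$ of width $t$,
\begin{equation}\label{eq:slab}
 \|\eta\|_{\partial K}\lesssim\|\eta\|_{*,T},\qquad
 \|\eta\|_{T\cap S}^2\lesssim t\,\|\eta\|_{*,T}^2 .
\end{equation}
Let $B$ be an ellipsoid whose semiaxes are all $\gtrsim t$. Its projection onto
any hyperplane has measure $\lesssim|B|/t$. Together with affine scaling, this
shows that for fixed $C$ and all $q\in\PP_p$,
\begin{equation}\label{eq:ell}
 |\partial K\cap CB|_{d-1}\lesssim|B|/t,\qquad
 |B|\sup_{CB}\bigl(q^2+t^2|\nabla q|^2\bigr)\lesssim\|q\|_B^2 .
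\end{equation}

\subsection{Classification of the elements}

Let $b_T$ be the value of $b$ at some point of $T$, and define $b_h|_T=b_T$.
An active element that meets $\Gamma$ is called \emph{singular} if
$\dist(T,\Sigma)\le2(1+L)h_T$. Consider now an active element that meets
$\Gamma$ and is not singular. We use the chart \eqref{eq:chart} with the origin
at a point of $T\cap\Gamma$, and set
\[
 \Lambda=\frac{(1+L^2)^{3/2}}{2R},\qquad\eps=\Lambda h_T^2,\qquad
 \tilde\rho(x)=\rho(x)-\Lambda|x'|^2 .
\]

\begin{lemma}
The function $\tilde\rho$ is concave and uniformly Lipschitz on
$\{|x'|<2h_T\}$. On $T$ we have $\tilde\rho\le\rho\le\tilde\rho+\eps$ and
\begin{equation}\label{eq:semi}
 \rho((1-t)x+tz)\ge(1-t)\rho(x)+t\rho(z)-t\eps,\qquad x,z\in T,\quad 0\le t\le1 .
\end{equation}
\end{lemma}

\begin{proof}
A point $\bar x=(\bar x',\Phi(\bar x'))$ with $|\bar x'|<2h_T$ is not in
$\Sigma$. So there is a unit vector $\nu$ such that
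$\nu\cdot(x-\bar x)\le|x-\bar x|^2/(2R)$ for $x\in\overline\Omega$ near
$\bar x$. The directions $(\xi,-L|\xi|)$ point into $\overline\Omega$, whence
$|\nu'|\le L\nu_d$ and $\nu_d\ge(1+L^2)^{-1/2}$. Taking $x$ on the graph gives
\[
 \Phi(x')\le\Phi(\bar x')-\nu_d^{-1}\nu'\cdot(x'-\bar x')+\Lambda|x'-\bar x'|^2
\]
near $\bar x'$. Thus the continuous function $\Phi-\Lambda|x'|^2$ is locally
touched from above by an affine function at every point. Such a function is
concave. Indeed, otherwise its difference with some chord would have a negative
minimum, and it could not be touched from above at the leftmost minimizer. The
other claims follow from the definition of $\tilde\rho$.
\end{proof}

Define the compact convex set
\[
 P=\{x\in T:\tilde\rho(x)\ge-2\eps\}\supset\overline K,
 \qquad \wid(\nu)=\max_{x,\tilde x\in P}\nu\cdot(x-\tilde x),
\]
and let $x_*$ maximize $\tilde\rho$ on $T$. Since $K\ne\emptyset$, we have
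$\tilde\rho(x_*)>-\eps$. Hence $P$ contains $x_*+t(T-x_*)$ for some
$t\sim h_T$, and so it contains a ball of radius $\gtrsim\eps$. By John's
theorem~\cite{John} there are a point $z$ and a closed ellipsoid $E$ centered
at the origin with
\begin{equation}\label{eq:john}
 z+\eps E\subset P\subset z+d\eps E .
\end{equation}
All semiaxes of $E$ are $\gtrsim1$. The following definition involves a
parameter $M\ge1$, which will be fixed at the end of this section. Until then,
\emph{no constant depends on $M$}.

\begin{definition}
An element that meets $\Gamma$ and is not singular is called
\begin{itemize}
\item \emph{thick} if $\tilde\rho(x_*)\ge\eps$;
\item \emph{grazing} if it is not thick and there is a unit vector $\nu_T$ with
$|b_T\cdot\nu_T|\le Mh_T$ and $\wid(\nu_T)\le M\eps$;
\item \emph{transversal} otherwise.
\end{itemize}
Active elements that do not meet $\Gamma$ are also called thick.
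\end{definition}

On grazing and transversal elements $\rho<2\eps$, so their cells lie within
$2\Lambda h_T^2$ of $\Gamma$. Such a cell may have any number of components of
unrelated sizes, even if $\Gamma$ is smooth. The next lemma shows that a
transversal cell can nevertheless be described by scaled copies of the single
ellipsoid $E$.

\begin{lemma}\label{lem:geom}
If $M$ is sufficiently large, every transversal element $T$ has a facet $F$
with the following properties. Let $y$ be the signed distance to the hyperplane
of $F$, positive inside $T$, and put $\phi=y+\rho$ and
$\theta=|b_T\cdot\nabla y|$.
\begin{enumerate}
\item[(a)] $y\lesssim\eps$ on $P$, and $\partial_dy\gtrsim1$.
\item[(b)] $\theta>Mh_T$, and $b_T/\theta\in CE$ for a constant $C$.
\item[(c)] There are constants $0<\alpha<1<C_1$ such that for each
$x\in\overline K$ with $\phi(x)>0$ there is $a\in F$ with
\[
 x\in a+C_1\phi(x)E,\qquad
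 (a+\alpha\phi(x)E)\cap\{y\ge0\}\subset T\cap\Omega .
\]
\item[(d)] If $T'$ is the neighbor of $T$ across $F$, then $T'\cap\Omega$
contains an ellipsoid $z'+\frac12\eps E$ with $|z'-z|\lesssim\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
The plane spanned by two independent unit vectors $\nu_1,\nu_2$ contains a unit
vector orthogonal to $b_T$. Its coefficients with respect to $\nu_1,\nu_2$ are
at most $1/\sin\angle(\nu_1,\nu_2)$ in modulus. As $T$ is not grazing,
\begin{equation}\label{eq:two}
 M\eps\,\sin\angle(\nu_1,\nu_2)\le\wid(\nu_1)+\wid(\nu_2).
\end{equation}

\emph{Proof of (a).} By the optimality of $x_*$, there is a supergradient
$-\mu$ of $\tilde\rho$ at $x_*$ such that $l(x)=\mu\cdot(x-x_*)$ is nonnegative
on $T$. We have $\mu_d=1$ and $|\mu|\sim1$. From
$\tilde\rho\le\tilde\rho(x_*)-l$ we get $0\le l\le3\eps$ on $P$. Let $a_0$ be a
vertex of $T$ where $l$ is largest, let $\lambda_0$ be its barycentric
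coordinate, and let $F$ be the opposite facet. Shape regularity gives
$l(a_0)\gtrsim h_T$. Hence $y\lesssim l(a_0)\lambda_0\le l\le3\eps$ on $P$.

Now \eqref{eq:two} shows that $\nabla y=\pm\mu/|\mu|+O(1/M)$. For a vertex
$a_1$ of $F$ we have $\mu\cdot(a_0-a_1)\ge0$ and
$\nabla y\cdot(a_0-a_1)\gtrsim h_T$. For large $M$ the sign is therefore
positive, and $\partial_dy\gtrsim1$.

\emph{Proof of (b).} By (a), $\wid(\nabla y)\le M\eps$ for large $M$, so
$\theta>Mh_T$. Suppose that $b_T/\theta\notin CE$. Then some vector $\nu$
satisfies $\max_{x\in E}\nu\cdot x=1$ and $\nu\cdot b_T>C\theta$. In
particular $|\nu|\lesssim1$ and $\wid(\nu)\le2d\eps$. If $C$ is a sufficiently
large constant, the vector
$\nabla y-\frac{b_T\cdot\nabla y}{b_T\cdot\nu}\,\nu$ has length at least
$\frac12$. It is orthogonal to $b_T$ and has width $\lesssim\eps$. For large
$M$ this makes $T$ grazing, a contradiction.

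\emph{Proof of (c).} Let $y_1,\dots,y_d$ be the signed distances to the
hyperplanes of the other facets. By shape regularity
$\sin\angle(\nabla y,\nabla y_j)\gtrsim1$. Thus \eqref{eq:two} and (a) give
$\wid(\nabla y_j)\gtrsim M\eps$ for large $M$. Since $y_j\ge0$ on $z+\eps E$,
\eqref{eq:john} gives $\wid(\nabla y_j)\le2d\,y_j(z)$, and so
\begin{equation}\label{eq:core}
 y_j\ge\tfrac12y_j(z)\gtrsim M\eps\qquad\text{on }z+\tfrac12\eps E .
\end{equation}
On $\overline K$ we have $0\le\phi\lesssim\eps$. Fix $\alpha<1/12$ so small
that $t:=2\alpha\phi(x)/\eps\le\frac12$ for all $x\in\overline K$. Put
\[
 \bar x=(1-t)x+tz,\qquad
 G=(1-t)x+t(z+\tfrac12\eps E)=\bar x+\alpha\phi(x)E .
\]
By \eqref{eq:semi} and \eqref{eq:core}, on $G$ we have
$\rho\ge(1-t)\rho(x)-6\alpha\phi(x)$ and $y_j\gtrsim M\phi(x)$.
Let $s=y(\bar x)/\partial_dy$ and $a=\bar x-se_d$. Then $y(a)=0$ and
$(1-t)y(x)\le s\lesssim\phi(x)$. Translation by $-se_d$ increases $\rho$ by $s$
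and changes $y_j$ by at most $s$. Consequently, on $a+\alpha\phi(x)E$,
\[
 \rho\ge(\tfrac12-6\alpha)\phi(x)>0,\qquad y_j>0\quad(1\le j\le d),
\]
provided $M$ is large. This proves the second inclusion and $a\in F$. The first
follows from $x-a=t(x-z)+se_d$, from \eqref{eq:john}, and from the lower bound
on the semiaxes of $E$.

\emph{Proof of (d).} By (c), $F$ meets $\Omega$, so $T'$ exists. Take
$z'=z-C\eps e_d$ with a large constant $C$. By (a), on $z'+\frac12\eps E$ we
have $\rho>0$, $y<0$ and $|y|\lesssim\eps$. By \eqref{eq:core}, for large $M$
the orthogonal projection of this ellipsoid onto $\{y=0\}$ lies in $F$, at
distance $\gtrsim M\eps$ from the relative boundary of $F$. As $T'$ is
shape-regular, the ellipsoid lies in $T'$ for large $M$.
\end{proof}

\subsection{Weighted inverse and trace inequalities}

We define two weights, $\tau$ on $T$ and $\phi$ on $\overline K$, by
\begin{equation}\label{eq:weights}
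 \begin{array}{ll}
 \tau=\phi=\text{the inradius of }K&\text{if $T$ is thick},\\
 \tau=y,\quad\phi=y+\rho&\text{if $T$ is transversal},\\
 \tau=\phi=0&\text{if $T$ is grazing or singular}.
 \end{array}
\end{equation}
In the first two cases $\phi$ measures the local thickness of $K$. The weight
$\tau$ is affine on $T$, with $0\le\tau\le h_T$ there, and
$\tau\le\phi\lesssim h_T$ on $\overline K$. These weights and the
classification enter only the analysis, not the method.

\begin{proposition}\label{prop:weighted}
Let $M$ be as in Lemma~\ref{lem:geom}. If $T$ is thick or transversal, then for
$q\in\PP_p$ and $\eta\in H^1(T)$,
\begin{align}
 \|\phi^{1/2}q\|_K+\|\tau q\|_{\partial K}+\|\phi^{1/2}\nabla(\tau q)\|_K
 &\lesssim\|\tau^{1/2}q\|_K,\label{eq:W1}\\
 \|\phi^{-1/2}\eta\|_K&\lesssim\|\eta\|_{*,T}.\label{eq:W2}
\end{align}
Moreover, for all $v\in V_h$,
\begin{equation}\label{eq:W3}
 \|\phi^{1/2}(b-b_h)\cdot\nabla v\|_\Omega
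 \lesssim\tn v\tnup+M^{-1}\|\tau^{1/2}b_h\cdot\nabla v\|_\Omega .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: thick elements.} There is an ellipsoid $B$ with
$B\subset T\cap\Omega\subset CB$. This is clear if $T$ does not meet $\Gamma$.
Otherwise take $B=\frac34x_*+\frac14(z+\eps E)$, on which
$\tilde\rho\ge\frac34\eps-\frac12\eps>0$, and use \eqref{eq:john}. The smallest
semiaxis of $B$ is comparable to $\phi$, so $\phi\gtrsim h_T^2$, and $K$ lies
in a slab of width $\lesssim\phi$. Now \eqref{eq:W1} follows from
\eqref{eq:ell}, and \eqref{eq:W2} from \eqref{eq:slab}. Also
\begin{equation}\label{eq:W3thick}
 \|\phi^{1/2}(b-b_T)\cdot\nabla v\|_K\lesssim h_T\phi^{-1/2}\|v\|_K\lesssim\|v\|_K .
\end{equation}

\textbf{Step 2: a covering of a transversal cell.} The sets $a+C_1\phi(x)E$ of
Lemma~\ref{lem:geom}(c) are balls of bounded radius for the norm with unit ball
$E$. By Vitali's covering lemma there is a countable disjoint subfamily
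$B_i=a_i+C_1\phi_iE$ such that the sets
\[
 U_i=\{x\in\overline K\cap5B_i:\phi(x)\le2\phi_i\}
\]
cover $\overline K\cap\{\phi>0\}$. Let $B_i^+$ and $B_i^0$ be the parts of
$a_i+\alpha\phi_iE$ where $y>0$ and $y=0$, respectively. The $B_i^+$ are
disjoint subsets of $T\cap\Omega$, and the $B_i^0$ are disjoint subsets of
$F\cap\Omega$.

Map $a_i+\phi_iE$ affinely onto the unit ball, in such a way that
$y=\beta\phi_i\hat x_d$ with $\beta>0$. Here
$\beta=\max_{x\in E}\nabla y\cdot x\sim1$, by Lemma~\ref{lem:geom}(a) and the
lower bound on the semiaxes of $E$. In particular
$|B_i^0|_{d-1}\sim|B_i|/\phi_i$. Equivalence of norms on $\PP_p$ gives
\[
 \phi_i|B_i|\sup_{5B_i}\bigl(q^2+\phi_i^2|\nabla q|^2\bigr)
 \lesssim\int_{B_i^+}y\,q^2 .
\]
On $U_i$ we have $0\le y\le\phi\le2\phi_i$, and
$|\partial K\cap U_i|_{d-1}\lesssim|B_i|/\phi_i$ by \eqref{eq:ell}. Therefore
\[
 \int_{U_i}\phi\bigl(q^2+|\nabla(yq)|^2\bigr)+\int_{\partial K\cap U_i}y^2q^2
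 \lesssim\int_{B_i^+}y\,q^2 .
\]
Summation over $i$ proves \eqref{eq:W1}, since all integrands vanish where
$\phi=0$.

For $x\in K$, the line $x+\RR e_d$ meets $\{y>0,\ \rho>0\}\supset K$ in a
segment of length $\rho(x)+y(x)/\partial_dy\lesssim\phi(x)$. Thus the integral
of $1/\phi$ over the part of any such line in $K$ is $\lesssim1$, and
\eqref{eq:W2} follows from \eqref{eq:lines}.

\textbf{Step 3: the full gradient on a transversal cell.} The linear part of
the map in Step~2 sends $\phi_ib_T/\theta$ to a vector $\hat b$ with
$|\hat b_d|=1/\beta\gtrsim1$ and, by Lemma~\ref{lem:geom}(b),
$|\hat b|\lesssim1$. A polynomial that vanishes on a disc in $\{\hat x_d=0\}$
and is constant in the direction $\hat b$ is zero. Since $\hat b$ ranges over a
compact set, equivalence of norms gives, uniformly,
\[
 \phi_i|B_i|\sup_{5B_i}|\nabla q|^2
 \lesssim\|q\|_{B_i^0}^2+\theta^{-2}\int_{B_i^+}y\,|b_T\cdot\nabla q|^2 .
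\]
We take $q=v|_T$, sum over $i$, and use $|b-b_T|\lesssim h_T$ and
$\theta>Mh_T$. This yields
\begin{equation}\label{eq:W3trans}
 \|\phi^{1/2}(b-b_T)\cdot\nabla v\|_K^2
 \lesssim h_T^2\|v|_T\|_{F\cap\Omega}^2+M^{-2}\|\tau^{1/2}b_T\cdot\nabla v\|_K^2 .
\end{equation}
The set $F\cap\Omega\subset P$ lies in a fixed dilate of the ellipsoid of
Lemma~\ref{lem:geom}(d). By \eqref{eq:ell},
$\|v|_{T'}\|_{F\cap\Omega}^2\lesssim\eps^{-1}\|v\|_{T'\cap\Omega}^2$. Enlarging
the lower bound on $M$ if necessary, we also have $|b\cdot n|\ge h_T$ on $F$.
Hence
\[
 h_T^2\|v|_T\|_{F\cap\Omega}^2
 \lesssim\|v\|_{T'\cap\Omega}^2+\||b\cdot n|^{1/2}[v]\|_{F\cap\Omega}^2 .
\]
Each element is the neighbor $T'$ of at most $d+1$ elements. Summing
\eqref{eq:W3trans} and the square of \eqref{eq:W3thick} proves \eqref{eq:W3}.
\end{proof}

We now fix $M$ so large that \eqref{eq:W3} takes the form
\begin{equation}\label{eq:absorb}
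 \|\phi^{1/2}(b-b_h)\cdot\nabla v\|_\Omega
 \le C\tn v\tnup+\tfrac12\|\tau^{1/2}b_h\cdot\nabla v\|_\Omega ,\qquad v\in V_h.
\end{equation}

\section{Stability analysis}\label{sec:stab}

Our streamline diffusion norms are
\[
 \tn v\tn_\phi^2=\tn v\tnup^2+\|\phi^{1/2}b\cdot\nabla v\|_\Omega^2,\qquad
 \tn v\tn_{\phi,h}^2=\tn v\tn_\phi^2+\gamma|v|_{g_c}^2 .
\]
The weight has the classical size $\phi\sim h_T$ on uncut elements, and on all
nonsingular elements with $|K|\gtrsim|T|$.

\begin{theorem}\label{thm:infsup}
For every cut configuration, every $\gamma\in[0,1]$ and every $v\in V_h$,
\[
 \tn v\tn_{\phi,h}\lesssim\sup_{w\in V_h\setminus\{0\}}
 \frac{A_h(v,w)}{\tn w\tn_{\phi,h}} .
\]
\end{theorem}

\begin{proof}
Put $N^2=\tn v\tnup^2+\gamma|v|_{g_c}^2$ and
$S=\|\tau^{1/2}b_h\cdot\nabla v\|_\Omega$. By \eqref{eq:W1} and
\eqref{eq:absorb}, $\tn v\tn_{\phi,h}\lesssim N+S$. Since $\tau$ is piecewise
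affine, $w_1=\tau\,b_h\cdot\nabla v$ belongs to $V_h$. By \eqref{eq:W1},
\[
 \|w_1\|_\Omega^2+\sum_{T\in\mcT_h}\|w_1|_T\|_{\partial K_T}^2
 +\|\phi^{1/2}\nabla w_1\|_\Omega^2\lesssim S^2 .
\]
If $\gamma>0$, then \eqref{eq:gc}, the bound $0\le\tau\le h_T$ and the inverse
inequality on whole elements give
$\gamma|w_1|_{g_c}^2\lesssim\gamma\|v\|_{\mcT_h}^2\lesssim N^2$. Thus
$\tn w_1\tn_{\phi,h}\lesssim N+S$.

Using $\tau\le\phi$ and \eqref{eq:absorb}, we find
\[
 (b\cdot\nabla v,w_1)_\Omega
 \ge S^2-S\,\|\phi^{1/2}(b-b_h)\cdot\nabla v\|_\Omega\ge\tfrac12S^2-CNS .
\]
The other terms of $a_h(v,w_1)$ in \eqref{eq:ah} are $O(NS)$, and the penalty
term is $O(N^2)$. Therefore $A_h(v,w_1)\ge\frac14S^2-CN^2$. By \eqref{eq:coer},
the function $w=w_1+C_2v$ with a sufficiently large constant $C_2$ satisfies
$A_h(v,w)\gtrsim N^2+S^2$ and $\tn w\tn_{\phi,h}\lesssim N+S$.
\end{proof}

\section{A priori error analysis}\label{sec:error}

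Theorem~\ref{thm:infsup} gives no control of derivatives on grazing and
singular cells. On these cells the streamline derivative has to stay on the
interpolation error. The following lemma shows that, for grazing cells, this
costs nothing. Let $D_h$ be the union of the patches $\omega(T)$ of the
singular elements.

\begin{lemma}\label{lem:cutoff}
There is a Lipschitz function $\chi:\overline\Omega\to[0,1]$, equal to $1$ on
all grazing and singular cells, such that
\[
 \|b\cdot\nabla(\chi\eta)\|_\Omega^2\lesssim
 \sum_{T\in\mcT_h}\bigl(\|\eta\|_{*,T}^2+h_T^2\|\nabla\eta\|_{*,T}^2\bigr)
 +\sum_{T\subset D_h}h_T^{-1}\|\eta\|_{*,T}^2
\]
for every $H^1$ function $\eta$ on the background mesh that is piecewise $H^2$.
\end{lemma}

\begin{proof}
Let $\lambda_T$ be the sum of the continuous piecewise linear hat functions of
the vertices of $T$. It equals $1$ on $T$ and is supported in $\omega(T)$. For
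singular $T$ put $\chi_T=\lambda_T$. For grazing $T$ put
\[
 \chi_T(x)=\lambda_T(x)\,\vartheta\Bigl(\frac{\nu_T\cdot(x-z)}{M\eps}\Bigr),
 \qquad\vartheta(t)=\min\{1,(2-|t|)_+\} .
\]
Then $\chi_T=1$ on $P\supset K$, and $\chi_T$ vanishes outside a slab $S_T$ of
width $4M\eps\sim h_T^2$. Since $|b\cdot\nu_T|\lesssim h_T$ on $\omega(T)$, we
have $|b\cdot\nabla\chi_T|\lesssim h_T^{-1}$, although $|\nabla\chi_T|$ is of
order $h_T^{-2}$.

Let $\chi$ be the maximum of all $\chi_T$, or zero if there are none. Almost
everywhere on $\{\chi>0\}$, the functions $\chi$ and $\nabla\chi$ agree with
$\chi_T$ and $\nabla\chi_T$ for some $T$. For grazing $T$ and an active element
$T'\subset\omega(T)$, \eqref{eq:slab} gives
\[
 \|b\cdot\nabla(\chi_T\eta)\|_{T'}^2
 \lesssim h_T^{-2}\|\eta\|_{T'\cap S_T}^2+\|\nabla\eta\|_{T'\cap S_T}^2
 \lesssim\|\eta\|_{*,T'}^2+h_{T'}^2\|\nabla\eta\|_{*,T'}^2 .
\]
For singular $T$ the left side is $\lesssim h_{T'}^{-1}\|\eta\|_{*,T'}^2$. The
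patches have bounded overlap, so summation finishes the proof.
\end{proof}

\begin{theorem}[A priori error estimate]\label{thm:main}
Let $\Omega\subset\RR^d$ be a bounded Lipschitz domain, $p\ge1$ and
$r\in\{2,\dots,p+1\}$. Let $u\in H^r(\Omega)$ solve \eqref{eq:pde}, and let
$u_h$ solve \eqref{eq:method} with $\gamma=0$, or with any $\gamma\in[0,1]$.
Then, for every cut configuration,
\begin{equation}\label{eq:main}
 \tn u-u_h\tn_\phi\lesssim h^{r-1/2}\|u\|_{r,\Omega}+h^{r-1}|u^e|_{r,\Sigma_h},
\end{equation}
where $\Sigma_h=\{x:\dist(x,\Sigma)\le Ch\}$. In particular, if $\Omega$
satisfies a uniform exterior ball condition, then
\[
 \tn u-u_h\tn_\phi\lesssim h^{r-1/2}\|u\|_{r,\Omega}.
\]
\end{theorem}

\begin{proof}
Write $\mathcal E$ for the right side of \eqref{eq:main}. Let $I_hu^e$ be the
continuous Scott--Zhang interpolant of degree $p$ on the background
mesh~\cite{SZ}. The error $\eta=u^e-I_hu^e$ satisfies
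$|\eta|_{j,T}\lesssim h_T^{r-j}|u^e|_{r,\omega(T)}$ for $j=0,1,2$. By
\eqref{eq:slab}, \eqref{eq:gc} and Lemma~\ref{lem:cutoff},
\[
 \tn\eta\tn_\phi+\|\eta\|_*+\gamma^{1/2}|I_hu^e|_{g_c}
 +\|b\cdot\nabla(\chi\eta)\|_\Omega\lesssim\mathcal E .
\]
For the third term we used
$|I_hu^e|_{g_c}\lesssim|\pi_hu^e|_{g_c}+\|I_hu^e-\pi_hu^e\|_{\mcT_h}$.

Let $w\in V_h$. The function $\chi\eta$ has no jumps, so \eqref{eq:ah} gives
\[
 |a_h(\chi\eta,w)|\lesssim
 \bigl(\|b\cdot\nabla(\chi\eta)\|_\Omega+\|\eta\|_*\bigr)\tn w\tnup .
\]
The function $(1-\chi)\eta$ vanishes on grazing and singular cells. On the
other cells \eqref{eq:W2} applies, and so
\[
 |((1-\chi)\eta,b\cdot\nabla w)_\Omega|
 \lesssim\|\eta\|_*\|\phi^{1/2}b\cdot\nabla w\|_\Omega .
\]
By \eqref{eq:slab} and $0\le\chi\le1$, the remaining terms of
$a_h((1-\chi)\eta,w)$ in the form \eqref{eq:dual} are
$\lesssim\|\eta\|_*\tn w\tnup$. Altogether
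$|a_h(\eta,w)|\lesssim\mathcal E\,\tn w\tn_\phi$.

Since $a_h(u,w)$ equals the right side of \eqref{eq:method},
\[
 A_h(u_h-I_hu^e,w)=a_h(\eta,w)-\gamma g_c(I_hu^e,w)
 \lesssim\mathcal E\,\tn w\tn_{\phi,h}.
\]
Theorem~\ref{thm:infsup} and the triangle inequality give \eqref{eq:main}.
\end{proof}

\begin{corollary}\label{cor:lip}
The estimate $\tn u-u_h\tn_\phi\le Ch^{r-1/2}\|u\|_X$ holds with $C$
independent of $h$, $\gamma$ and the cut configuration in each of the following
cases:
\begin{enumerate}
\item[(a)] $|\Sigma_h|=O(h^2)$, as for Lipschitz polytopes and their curved
analogues, and $X=W^{r,4}(\Omega)$;
\item[(b)] $\Omega$ is any Lipschitz domain, and $X=W^{r,\infty}(\Omega)$ or
$X=H^s(\Omega)$ with $s>r+\frac12$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case $|u^e|_{r,\Sigma_h}\le Ch^{1/2}\|u\|_X$. For $W^{r,4}$ and
$W^{r,\infty}$ this is H\"older's inequality, since always
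$|\Sigma_h|\lesssim h$. For $H^s$, apply the embedding
$H^{s-r}(\RR)\subset L^\infty(\RR)$ along the $x_d$-lines of finitely many
charts.
\end{proof}

\section{Condition number estimates}\label{sec:cond}

Let $\mcA$ be the matrix of $A_h$ in a basis of $V_h$, and $\kappa(\mcA)$ its
spectral condition number. We write $V$ for the coefficient vector of
$v\in V_h$ and $|V|$ for its Euclidean norm.

\begin{corollary}
Let $\gamma=1$, let the mesh be quasi-uniform, and use the nodal basis. Then
both \eqref{eq:main} and $\kappa(\mcA)\lesssim h^{-1}$ hold for every cut
configuration.
\end{corollary}

\begin{proof}
The conditioning argument of~\cite{GSM} does not need $g_b$. Indeed,
\eqref{eq:gc}, \eqref{eq:coer} and inverse inequalities on whole elements give
$A_h(v,v)\gtrsim\|v\|_{\mcT_h}^2$ and
$A_h(v,w)\lesssim h^{-1}\|v\|_{\mcT_h}\|w\|_{\mcT_h}$, while
$\|v\|_{\mcT_h}^2\sim h^d|V|^2$.
\end{proof}

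For $\gamma=0$ one might hope to repair the conditioning by rescaling or
orthonormalizing the basis on each cell. This cannot succeed in general.

\begin{proposition}\label{prop:cond}
Let $d=3$, $p\ge1$, $\gamma=0$, $c=1$ and
$\Omega=(-1,1)^2\times(\delta-1,\delta)$. There are a fixed, arbitrarily fine
mesh, a smooth field $b$ and a constant $C>0$ such that
$\kappa(\mcA)\ge C\delta^{-1/2}$ for all small $\delta>0$ and for every basis
whose members are each supported in one element.
\end{proposition}

\begin{proof}
Take a small $\ell>0$ and a mesh containing the two tetrahedra
$T^\pm=\{0\le\pm x_2\le x_3\le\ell-|x_1|\}$. Let $b=(0,\beta(x_1),0)$, where
$0\ne\beta\in C_0^\infty(-\ell/2,\ell/2)$ is orthogonal to $\PP_p$, and let
$\delta<\ell/2$. Put $v=x_3-|x_2|$ on $T^+\cup T^-$ and $v=0$ elsewhere. Then
$b\cdot n[v]=0$ on $\mcF_h\cap\Omega$ and $b\cdot n\,v=0$ on $\Gamma$. Over
$|x_1|<\ell/2$ both cells are cylinders, so $(b\cdot\nabla v,w)_\Omega=0$ for
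all $w\in V_h$. Thus $\mcA V=\mcM V$, where $\mcM$ is the mass matrix on
$\Omega$.

Since $\|w\|_\Omega^2\le a_h(w,w)$, we have $\|\mcM\|\le\|\mcA\|$. Hence
$|V|\le\|\mcA^{-1}\|\,\|\mcA\|^{1/2}\|v\|_\Omega$. Let $v^+$ equal $v$ on $T^+$
and zero elsewhere. Its coefficient vector has norm at most $|V|$, so
\[
 a_h(v^+,v^+)\le\|\mcA\|\,|V|^2\le\kappa(\mcA)^2\|v\|_\Omega^2 .
\]
The jump across $x_2=0$ gives $a_h(v^+,v^+)\ge\frac16\|\beta\|_{L^1}\delta^3$,
whereas $\|v\|_\Omega^2=O(\delta^4)$.
\end{proof}

\section{Limits of geometrical robustness}\label{sec:limits}

In this section $\gamma=0$ and $c=1$. The data $f,g$ are those of a prescribed
smooth function $u$, and $e=u-u_h$.

\subsection{The weight of the streamline derivative}

\begin{proposition}\label{prop:sd}
Let $d=2$, let $p,m\ge1$ be integers, and consider the translates
$\Omega=\{\delta-1<x_2<\delta-x_1^{2m}\}$ of a fixed convex domain. Fix a mesh
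with an edge on $\{x_2=0\}$ that contains the origin in its interior. For
$b=(0,-1)$ and $u=x_1^{p+1}$ there is $C>0$ such that, for small $\delta>0$,
the cell $K=\Omega\cap\{x_2>0\}$ satisfies
\[
 \|b\cdot\nabla e\|_K^2\ge C\delta^{-1+(2p+3)/(2m)} .
\]
\end{proposition}

\begin{proof}
Put $\ell=\delta^{1/(2m)}$, $x=(\ell t,\delta Y)$ and $e=\ell^{p+1}\hat e$, so
that $\hat e\in t^{p+1}+\PP_p$ on $\hat K=\{0<Y<1-t^{2m}\}$. All inflow into
$K$ comes through $\Gamma$. Galerkin orthogonality therefore reads
\[
 (-\partial_Y\hat e+\delta\hat e,w)_{\hat K}
 +\int_{-1}^1(\hat ew)(t,1-t^{2m})\,dt=0\qquad\forall w\in\PP_p .
\]
Suppose that $\|\partial_Y\hat e\|_{\hat K}\to0$ along a sequence
$\delta\to0$. Since $\|\hat e\|_{\hat K}$ is bounded below, a subsequence of
$\hat e/\|\hat e\|_{\hat K}$ converges to a nonzero polynomial $e_0(t)$ of
degree at most $p+1$. Testing with $w=t^j$, $j\le p$, shows that $e_0$ is a
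multiple of the Legendre polynomial of degree $p+1$. Testing with
$w=(1-Y)t^{p-1}$ gives $\int_{-1}^1e_0\,t^{2m+p-1}dt=0$, which is false by
Rodrigues' formula. So $\|\partial_Y\hat e\|_{\hat K}$ stays bounded below, and
$\|b\cdot\nabla e\|_K^2=\ell^{2p+3}\delta^{-1}\|\partial_Y\hat e\|_{\hat K}^2$.
\end{proof}

For $m\ge p+2$ the error in the streamline diffusion norm of~\cite{GSM} is thus
unbounded on a fixed mesh. Since $m$ is arbitrary, no fixed power less than one
of the cell thickness $\delta$ is an admissible weight on all convex domains.
The streamline derivative can still be recovered from the equation, because
$f-cu_h$ approximates $b\cdot\nabla u$ with error at most
$\|c\|_{L^\infty}\|e\|_\Omega$; compare the postprocessing in~\cite{CDGu}.

\subsection{Reentrant corners}

\begin{theorem}\label{thm:corner}
Let $d=3$, $p\ge3$, $r\in\{2,\dots,p+1\}$ and $b=(1,-1,0)$. For all small $h$
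the following hold, on uniform shape-regular meshes of size comparable to $h$.
\begin{enumerate}
\item[(a)] For $\Omega=(-1,1)^3\setminus[0,1)^3$ there are a position of the
mesh and a smooth $u\neq0$ with
\[
 \tn u-u_h\tnup\gtrsim h^{r-1+r/(2p-3)}\|u\|_{r,\Omega}.
\]
\item[(b)] There are a domain $\Omega$, with diameter and Lipschitz character
bounded independently of $h$, and a smooth $u\neq0$ with
\[
 \tn u-u_h\tnup\gtrsim h^{r-1+1/(4p-6)}\|u\|_{r,\Omega}.
\]
\end{enumerate}
\end{theorem}

Thus the bound $h^{r-1/2}\|u\|_{r,\Omega}$ fails on a fixed polyhedron when
$r\le p-2$. Over uniformly Lipschitz domains it fails for every $p\ge3$ and
every $r$, including $r=p+1$. In both cases the exponent tends to $r-1$ as
$p\to\infty$ with $r$ fixed.

\begin{proof}
\textbf{Step 1: profiles.} Call a Lipschitz function $\psi:[0,1]\to[1,2]$
\emph{balanced} if for every $Y\ge0$ there is a number $\mu(Y)$ with
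\begin{equation}\label{eq:bal}
 \int_{\{\psi>Y\}}q(\zeta)\,d\zeta=\mu(Y)\int_0^1q(\zeta)\,d\zeta
 \qquad\forall q\in\PP_{p+2}.
\end{equation}
For (a) we take $\psi\equiv1$. For (b) we need a nonconstant balanced profile.
Let $U$ be the Chebyshev polynomial of the second kind of degree $p+3$,
transplanted to $[0,1]$. We use two classical facts: $\operatorname{sign}U$ is
orthogonal to $\PP_{p+2}$, as one sees from the Fourier series of
$\operatorname{sign}\sin((p+4)\,\cdot)$, and the interpolatory quadrature rule
at the zeros of $U$ has positive weights~\cite{Fejer}.

By the first fact, $J_0=\{U>0\}$ satisfies $\int_{J_0}q=\frac12\int_0^1q$. Move
each zero into the adjacent component of $J_0$, with speed equal to its weight
in the interpolatory rule at the current nodes. This ordinary differential
equation is solvable on some interval $[0,t_0]$, with distinct nodes and speeds
bounded below. It defines decreasing sets $J_t$ with
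$\frac{d}{dt}\int_{J_t}q=-\int_0^1q$ for $q\in\PP_{p+2}$. The function
$\psi=1+t_0^{-1}\int_0^{t_0}\mathbf 1_{J_t}\,dt$ is then Lipschitz, balanced
and onto $[1,2]$. We extend $\psi$ continuously by constants to $\RR$.

\textbf{Step 2: the domain.} Put $k=p-2$ and $\delta=h^{1/(2k+1)}$. For small
$\delta$ the equation $y=\delta\psi(s/(1-y))$ has a unique solution
$y=\Phi(s)\in[\delta,2\delta]$, and $\Phi$ has Lipschitz constant $O(\delta)$.
For a small $\alpha>0$, to be chosen last, let
\[
 \Omega=\bigl(h(\alpha,\alpha,\delta)+(-1,1)^3\bigr)\setminus hZ,\qquad
 Z=\{x_1\ge\alpha,\ x_2\ge\alpha,\ x_3\ge\Phi(x_1+x_2)\}.
\]
These domains are uniformly Lipschitz; near the corner, $Z$ is an epigraph in
the direction $(1,1,1)$. For $\psi\equiv1$, $\Omega$ is a translate of the
domain in (a). As the mesh we take an affine image of the Kuhn triangulation
having $h\hat T$ as an element, where $\hat T$ is the unit simplex.

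From now on we divide all lengths by $h$, so that the reaction coefficient
becomes $h$. On $\hat T$ we use the variables
\[
 y=x_3,\qquad s=x_1+x_2=(1-y)\zeta,\qquad\xi=x_1-x_2\in[-s,s],\qquad
 dx=\tfrac12(1-y)\,d\xi\,d\zeta\,dy .
\]
The cell of $\hat T$ consists of $K_0=\{x\in\hat T:y<\delta\psi(\zeta)\}$ and
two sheets of thickness $\alpha$ along the facets $x_1=0$ and $x_2=0$. Let $S$
be the part of these two facets where $y>\frac12$.

\textbf{Step 3: a test function.} Let $W_\delta$ be the monic orthogonal
polynomial of degree $k$ for the weight $(1-\delta Y)^6\mu(Y)$ on $(0,2)$. It
converges to $W_0$ as $\delta\to0$. Put
\[
 v=x_1x_2W_\delta(y/\delta)\in\PP_p,\qquad\text{so that}\qquad
 b\cdot\nabla v=-\xi\,W_\delta(y/\delta),\qquad\|v\|_{K_0}\lesssim\delta^{1/2}.
\]
We claim that
\begin{equation}\label{eq:almost}
 |(q,b\cdot\nabla v)_{K_0}|\lesssim\delta^{k+1}\|q\|_S\qquad\forall q\in\PP_p .
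\end{equation}
Since $4x_1x_2=s^2-\xi^2$, we can write
$q=q_0(s,y)+\xi q_1(s,y)+x_1x_2\,q_2(\xi,s,y)$ with $q_1\in\PP_{p-1}$ and
$q_2\in\PP_k$. Terms of $q$ that are even in $\xi$ contribute nothing.

Consider a monomial $\xi^js^iy^m$ of $q_2$ with $j$ odd. Integration in $\xi$
produces a multiple of $s^{i+j+4}y^mW_\delta$, and $i+j+4\le p+2$. By
\eqref{eq:bal}, the contribution is a multiple of
\[
 \int_0^{2\delta}(1-y)^{i+j-1}y^m\,W_\delta(y/\delta)\,(1-y)^6\mu(y/\delta)\,dy .
\]
This vanishes, because $(1-y)^{i+j-1}y^m\in\PP_{k-1}$. A monomial $s^iy^m$ of
$q_1$ produces $s^{i+3}y^mW_\delta$, with $i+3\le p+2$. It leads to the same
integral with $(1-y)^{i-2}y^m$ in place of $(1-y)^{i+j-1}y^m$. Subtracting the
Taylor polynomial of degree $k-1$ of this factor shows that the integral is
$O(\delta^{k+1})$. Finally, $q=q_0\mp sq_1$ on the two parts of $S$, so the
coefficients of $q_1$ are $\lesssim\|q\|_S$. This proves \eqref{eq:almost}.

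\textbf{Step 4: a lower bound for the error.} Let $u\in C_0^\infty(\RR^3)$ be
independent of $\alpha$ and vanish for $y\ge\frac12$. Let $N_\alpha$ be
$h^{-1}$ times the upwind norm of the error in the original variables, and let
$N=\liminf_{\alpha\to0}N_\alpha$. We show that
\begin{equation}\label{eq:lower}
 |(u,b\cdot\nabla v)_{K_0}|\lesssim\delta^{k+1}N .
\end{equation}
We may assume $N<\infty$. Since $h^{1/2}\|e\|_{K_0}\le N_\alpha$, there is a
sequence $\alpha\to0$ along which $N_\alpha\to N$ and $u_h|_{\hat T}$ converges
to some $q\in\PP_p$. On the walls $x_1=\alpha$ and $x_2=\alpha$ of $\Gamma$ we
have $|b\cdot n|=1$. Therefore
\[
 h^{1/2}\|u-q\|_{K_0}\le N,\qquad\|q\|_S\le N .
\]
Extend $v$ by zero and write $a_h(e,v)=0$ in the form \eqref{eq:dual}. The
product $b\cdot n\,v$ vanishes on all four facets of $\hat T$ and on the graph
$y=\Phi(s)$, and it is $O(\alpha)$ on the walls. In the limit we obtain
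$(u-q,b\cdot\nabla v)_{K_0}=h\,(u-q,v)_{K_0}$. With \eqref{eq:almost} this
gives
\[
 |(u,b\cdot\nabla v)_{K_0}|\lesssim(\delta^{k+1}+h^{1/2}\delta^{1/2})N ,
\]
which is \eqref{eq:lower} because $h=\delta^{2k+1}$.

\textbf{Step 5: the solution.} We take $u=\xi\,\beta(x_1,x_2)\,\sigma(y)$,
where $\beta\ge0$ is a fixed nonzero smooth function with compact support in
$\{x_1,x_2>0,\ s<1\}$.

For (a), let $\sigma(y)=(W_0\beta_1)(y/\delta)$ with
$0\le\beta_1\in C_0^\infty(0,1)$, $\beta_1\ne0$. Then
$\|u\|_{r,\RR^3}\lesssim\delta^{1/2-r}$ and
\[
 -\delta^{-1}(u,b\cdot\nabla v)_{K_0}\to
 \int\xi^2\beta\,dx_1dx_2\int_0^1W_0^2\beta_1\,dY>0\qquad(\delta\to0).
\]
For (b), the continuous function $G(s)=\int_0^{\psi(s)}W_0\,dY$ does not vanish
identically on $(0,1)$, because $\psi$ is onto $[1,2]$. Choose $\beta$
supported where $G(x_1+x_2)$ has one strict sign, and a fixed
$\sigma\in C_0^\infty(-\frac12,\frac12)$ equal to $1$ near $0$. Then
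$\|u\|_{r,\RR^3}\lesssim1$ and
\[
 -\delta^{-1}(u,b\cdot\nabla v)_{K_0}\to\int\xi^2\beta\,G(x_1+x_2)\,dx_1dx_2\ne0 .
\]
In both cases \eqref{eq:lower} gives $N_\alpha\gtrsim\delta^{-k}$ for a
suitable small $\alpha$. In the original variables, the $H^r$ norm of the
solution is at most $h^{3/2-r}$ times the scaled norm. The ratio
$\tn e\tnup/\|u\|_{r,\Omega}$ is therefore
$\gtrsim h^{r-1/2}\delta^{r-k-1/2}$ in case (a), and
$\gtrsim h^{r-1/2}\delta^{-k}$ in case (b). It remains to insert
$\delta=h^{1/(2p-3)}$.
\end{proof}

\section{Conclusions and outlook}

On domains with a uniform exterior ball condition, small cut cells do not
reduce the order of the upwind DG method in the upwind norm, whatever the
polynomial degree. On all other Lipschitz domains the same is true under the
additional regularity of Corollary~\ref{cor:lip}. Stabilization remains
relevant for the conditioning, for the unweighted streamline derivative, and
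for solutions of minimal regularity near reentrant corners.

Our results assume exact integration and exact solution of the linear system,
and we have not tracked the dependence of the constants on $b$ and $c$. We have
not determined whether the last term in \eqref{eq:main} is needed for $C^1$
boundaries, for $p\le2$, or in two dimensions. Tensor product elements are not
covered, since $y\,b_T\cdot\nabla v$ need not belong to the discrete space in
that case.

\end{document}
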